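\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\LIG}{L^{\infty}(\mathbb{G})}
\newcommand{\LIH}{L^{\infty}(\mathbb{H})}
\newcommand{\LIGd}{L^{\infty}(\widehat{\mathbb{G}})}
\newcommand{\LIHd}{L^{\infty}(\widehat{\mathbb{H}})}
\newcommand{\LIGH}{L^{\infty}(\mathbb{G}/\mathbb{H})}
\newcommand{\LOG}{L^{1}(\mathbb{G})}
\newcommand{\LOH}{L^{1}(\mathbb{H})}
\newcommand{\LTG}{L^{2}(\mathbb{G})}
\newcommand{\LTH}{L^{2}(\mathbb{H})}
\newcommand{\BG}{\mathcal{B}(L^{2}(\mathbb{G}))}
\newcommand{\BH}{\mathcal{B}(L^{2}(\mathbb{H}))}
\newcommand{\WH}{W^{\mathbb{H}}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
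\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heredity of quantum group amenability]{An elementary proof of the heredity of quantum group amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hb$ be a closed quantum subgroup of a locally compact quantum group $\G$. We give a short, self-contained proof of Crann's theorem that amenability of $\G$ is equivalent to amenability of $\Hb$ together with amenability of the action of $\G$ on $\G/\Hb$. The main step is an explicit normal equivariant map from $\LIH$ to $\LIG$, which does the work of a Bruhat function.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a closed subgroup of a locally compact group $G$. Then $G$ is amenable precisely when $H$ is amenable and $L^\infty(G/H)$ carries a $G$-invariant state. The delicate point in this classical result is the passage from $G$ to $H$, since an invariant mean cannot be restricted to a subgroup. The usual remedy is a Bruhat function (see \cite[Chapter 8]{R}), which provides a unital positive $H$-equivariant map $L^\infty(H)\rightarrow L^\infty(G)$ along which means are pulled back.

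Crann extended the result to locally compact quantum groups \cite[Theorem 3.2]{C2} by a different route. His passage from $\G$ to $\Hb$ rests on the theorem that $\LIGd$ is a 1-injective operator $L^1(\widehat{\G})$-module when $\G$ is amenable \cite[Theorem 5.2]{C1}. It also uses multiplicative domains and the Effros--Kishimoto approximation of bimodule maps by normal ones \cite{EK}. We show that none of this is needed. For every closed quantum subgroup there is an equivariant map $\Psi:\LIH\rightarrow\LIG$, given by a formula, and if $m$ is an invariant mean for $\G$ then $m\circ\Psi$ is one for $\Hb$. Apart from the basic properties of the fundamental unitary, the construction uses only that positive normal functionals on $\LIHd$ are vector functionals.

The map $\Psi$ is a composite of two maps, both modelled on devices from Bekka's theory of amenable representations \cite{B}. One slices a conjugation action, as in the proof that the regular representation of an amenable quantum group is amenable \cite[Theorem 4.1]{BT}. The other compresses by intertwiners, as in the proof that amenability passes from a subrepresentation to the whole \cite[Proposition 7.14]{BCT}. Ng and Viselter extended the latter result to weak containment \cite[Theorem 2.3]{NV}, using Arveson's extension theorem and a multiplicative domain argument for amplifications of non-normal maps. Their theorem, combined with \cite{BT} and a restriction argument, would also give the passage from $\G$ to $\Hb$, although we have not seen this recorded. Our proof uses none of these results: it extends no maps and amplifies only normal ones. For the easier passage from $\Hb$ and $\G/\Hb$ to $\G$ we follow the averaging argument of \cite{C2}.

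\section{Preliminaries}

We work with locally compact quantum groups in the von Neumann algebraic setting of Kustermans and Vaes \cite{KV}, and list here the facts that we use. Write $\Gamma:\LIG\rightarrow\LIG\oten\LIG$ for the co-multiplication of $\G$ and $\LOG$ for the predual of $\LIG$. The algebra $\LIG$ and its dual $\LIGd$ both act in standard form on $\LTG$. In particular, every positive normal functional on $\LIGd$ is of the form $a\mapsto\la a\eta,\eta\ra$ for some $\eta\in\LTG$ \cite[Lemma 2.10]{H}.

The left fundamental unitary $W\in\LIG\oten\LIGd$ obeys the pentagonal relation
\begin{equation}\label{e:penta}
W_{12}W_{13}W_{23}=W_{23}W_{12}.
\end{equation}
Its slices $(\id\ten\omega)(W)$, $\omega\in\BG_*$, are weak* dense in $\LIG$, and its slices $(f\ten\id)(W)$, $f\in\LOG$, are weak* dense in $\LIGd$. With $\sigma$ the flip on $\LTG\ten\LTG$, the co-multiplications of $\G$ and $\widehat{\G}$ are
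\begin{equation}\label{e:comult}
\Gamma(x)=W^*(1\ten x)W,\qquad \Gamma_{\widehat{\G}}(a)=\sigma W(a\ten1)W^*\sigma,
\end{equation}
for $x\in\LIG$ and $a\in\LIGd$. Thus \eqref{e:penta} reads $(\Gamma\ten\id)(W)=W_{13}W_{23}$. The first formula in \eqref{e:comult} makes sense for all operators, and we put
\[
\Gamma^l:\BG\rightarrow\LIG\oten\BG,\qquad \Gamma^l(T)=W^*(1\ten T)W.
\]

For $f,f'\in\LOG$ and $x\in\LIG$ we write
\[
f\star f'=(f\ten f')\circ\Gamma,\qquad x\star f=(f\ten\id)\Gamma(x),\qquad f\star x=(\id\ten f)\Gamma(x).
\]
A state $m$ on $\LIG$ is a \emph{left invariant mean} if $\la m,x\star f\ra=\la f,1\ra\la m,x\ra$ for all $x$ and $f$, and a \emph{right invariant mean} if the same holds with $f\star x$ in place of $x\star f$. The unitary antipode $R$ is an involutive $*$-anti-automorphism of $\LIG$ with $R(f\star x)=R(x)\star(f\circ R)$, so $m\mapsto m\circ R$ exchanges the two kinds of mean. When they exist, $\G$ is called \emph{amenable}.

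The objects attached to a second quantum group $\Hb$ are denoted $\Gamma_{\Hb}$, $\WH$, and so on. No separability assumptions are made.

\section{Closed Quantum Subgroups and Amenability}

Throughout this section $\Hb$ is a \emph{closed quantum subgroup} of $\G$ in the sense of Vaes \cite[Definition 2.5]{V}, \cite[Theorem 3.3]{DKSS}. That is, we are given an injective normal unital $*$-homomorphism $\gamma:\LIHd\rightarrow\LIGd$ with
\begin{equation}\label{e:sub}
\Gamma_{\widehat{\G}}\circ\gamma=(\gamma\ten\gamma)\circ\Gamma_{\widehat{\Hb}}.
\end{equation}
As in \cite{C2}, we set $\LIGH=\gamma(\LIHd)'\cap\LIG$, and say that $\G$ \emph{acts amenably on} $\G/\Hb$ if some state $m$ on $\LIGH$ satisfies
\[
\la m,f\star x\ra=\la f,1\ra\la m,x\ra,\qquad x\in\LIGH,\ f\in\LOG.
\]
Let $U=(\id\ten\gamma)(\WH)\in\LIH\oten\LIGd$, define
\[
\alpha^l:\BG\rightarrow\LIH\oten\BG,\qquad \alpha^l(T)=U^*(1\ten T)U,
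\]
and let $\alpha$ be the restriction of $\alpha^l$ to $\LIG$. The following lemma says that $\alpha$ is the action of $\Hb$ on $\G$ by left translation. It is standard (cf.\ \cite{DKSS,MRW}), and we prove it to keep the paper self-contained.

\begin{lem}\label{l:action}
With the above notation:
\begin{enumerate}
\item[(i)] $(\alpha^l\ten\id)\circ\Gamma^l=(\id\ten\Gamma^l)\circ\alpha^l$;
\item[(ii)] $\alpha(\LIG)\subseteq\LIH\oten\LIG$ and $(\id\ten\alpha)\circ\alpha=(\Gamma_{\Hb}\ten\id)\circ\alpha$;
\item[(iii)] $\LIGH=\{x\in\LIG\mid\alpha(x)=1\ten x\}$, and this space is invariant under $x\mapsto f\star x$ for each $f\in\LOG$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:comult} and \eqref{e:sub},
\[
W(\gamma(a)\ten1)W^*=(\gamma\ten\gamma)\big(\WH(a\ten1)(\WH)^*\big),\qquad a\in\LIHd.
\]
Apply this to the second leg of $\WH$. The pentagonal relation for $\Hb$ gives $W_{23}U_{12}W_{23}^*=(\id\ten\gamma\ten\gamma)(\WH_{12}\WH_{13})=U_{12}U_{13}$, that is,
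\begin{equation}\label{e:UW}
(\alpha\ten\id)(W)=U_{12}^*W_{23}U_{12}=U_{13}W_{23}.
\end{equation}

(i) By \eqref{e:UW}, both sides send $T$ to $W_{23}^*U_{13}^*(1\ten1\ten T)U_{13}W_{23}$.

(ii) Slicing the last leg of \eqref{e:UW} shows that $\alpha$ maps a weak* dense subspace of $\LIG$, and hence all of it, into $\LIH\oten\LIG$. Since $(\Gamma_{\Hb}\ten\id)(U)=U_{13}U_{23}$, both sides of the identity send $x$ to $U_{23}^*U_{13}^*(1\ten1\ten x)U_{13}U_{23}$.

(iii) We have $\alpha(x)=1\ten x$ exactly when $x$ commutes with the slices $(g\ten\id)(U)$, $g\in\LOH$, and these are weak* dense in $\gamma(\LIHd)$. For such $x$, (i) gives $\alpha(f\star x)=(\id\ten\id\ten f)(\id\ten\Gamma)\alpha(x)=1\ten(f\star x)$.
\end{proof}

We now construct the substitute for a Bruhat function. Amenability plays no part in this step.

\begin{prop}\label{p:bruhat}
There is a normal unital completely positive map $\Psi:\LIH\rightarrow\LIG$ such that $\alpha\circ\Psi=(\id\ten\Psi)\circ\Gamma_{\Hb}$.
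\end{prop}

\begin{proof}
Decompose $\LTG$ as an orthogonal sum of cyclic subspaces $K_i=\overline{\gamma(\LIHd)\xi_i}$. As $\gamma$ is normal, there are vectors $\eta_i\in\LTH$ with $\la\gamma(a)\xi_i,\xi_i\ra=\la a\eta_i,\eta_i\ra$ for all $a\in\LIHd$. Hence $\gamma(a)\xi_i\mapsto a\eta_i$ defines an isometry on $K_i$. Extending it by zero on $K_i^\perp$ gives operators $v_i:\LTG\rightarrow\LTH$ with
\[
\sum_iv_i^*v_i=1,\qquad v_i\gamma(a)=av_i,\quad a\in\LIHd.
\]
By the first relation, $\Phi(y)=\sum_iv_i^*yv_i$ is a normal unital completely positive map from $\LIH$ to $\BG$, the sum converging weak*. By the second, $(1\ten v_i)U=\WH(1\ten v_i)$, and so
\begin{equation}\label{e:Phi}
\alpha^l(\Phi(y))=\sum_i(1\ten v_i^*)(\WH)^*(1\ten y)\WH(1\ten v_i)=(\id\ten\Phi)\Gamma_{\Hb}(y).
\end{equation}

Next, fix any normal state $\omega$ on $\BG$. Then $\Theta=(\id\ten\omega)\circ\Gamma^l$ is a normal unital completely positive map from $\BG$ to $\LIG$. Applying $\id\ten\id\ten\omega$ to Lemma \ref{l:action}(i) gives
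\begin{equation}\label{e:Theta}
\alpha\circ\Theta=(\id\ten\Theta)\circ\alpha^l.
\end{equation}
By \eqref{e:Phi} and \eqref{e:Theta}, the map $\Psi=\Theta\circ\Phi$ is as required.
\end{proof}

For $g\in\LOH$, $f\in\LOG$ and $x\in\LIG$, put
\[
x\star_{\Hb}g=(g\ten\id)\alpha(x)\in\LIG,\qquad g\star_{\Hb}f=(g\ten f)\circ\alpha\in\LOG.
\]
Slicing Proposition \ref{p:bruhat} by $g\ten\id$, and Lemma \ref{l:action}(i) by $g\ten f\ten\id$, we obtain
\begin{equation}\label{e:module}
\Psi(y\star g)=\Psi(y)\star_{\Hb}g,\qquad (x\star_{\Hb}g)\star f=x\star(g\star_{\Hb}f),
\end{equation}
where $y\in\LIH$.

\begin{thrm}[Crann]\label{t:main}
Let $\Hb$ be a closed quantum subgroup of a locally compact quantum group $\G$. The following are equivalent:
\begin{enumerate}
\item $\G$ is amenable;
\item $\Hb$ is amenable and $\G$ acts amenably on $\G/\Hb$.
\end{enumerate}
\end{thrm}

\begin{proof}
$(1)\Rightarrow(2)$. Any right invariant mean on $\LIG$ restricts to an invariant state on $\LIGH$. Now let $m$ be a left invariant mean on $\LIG$, and fix a state $f\in\LOG$. For $y\in\LIH$ and $g\in\LOH$ we have $\la g\star_{\Hb}f,1\ra=\la g,1\ra$, so by \eqref{e:module},
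\[
\la m,\Psi(y\star g)\ra=\la m,(\Psi(y)\star_{\Hb}g)\star f\ra=\la m,\Psi(y)\star(g\star_{\Hb}f)\ra=\la g,1\ra\la m,\Psi(y)\ra.
\]
Thus $m\circ\Psi$ is a left invariant mean on $\LIH$.

$(2)\Rightarrow(1)$. Let $n$ be a right invariant mean on $\LIH$. Since $\LIG=\LOG^*$, the formula
\[
\la P(x),f\ra=\la n,(\id\ten f)\alpha(x)\ra,\qquad x\in\LIG,\ f\in\LOG,
\]
defines a unital positive map $P:\LIG\rightarrow\LIG$. For $g\in\LOH$ and $f\in\LOG$, Lemma \ref{l:action}(ii) and the invariance of $n$ give
\begin{align*}
\la\alpha(P(x)),g\ten f\ra&=\la n,(\id\ten g\ten f)(\id\ten\alpha)\alpha(x)\ra\\
&=\la n,g\star\big((\id\ten f)\alpha(x)\big)\ra=\la 1\ten P(x),g\ten f\ra.
\end{align*}
Hence $P$ takes values in $\LIGH$, by Lemma \ref{l:action}(iii). For $f,f'\in\LOG$, Lemma \ref{l:action}(i) gives
\begin{align*}
\la P(f'\star x),f\ra&=\la n,(\id\ten f\ten f')(\id\ten\Gamma)\alpha(x)\ra\\
&=\la P(x),f\star f'\ra=\la f'\star P(x),f\ra,
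\end{align*}
so $P(f'\star x)=f'\star P(x)$. Composing an invariant state on $\LIGH$ with $P$ therefore yields a right invariant mean on $\LIG$.
\end{proof}

\begin{remark}
The operators $v_i$ come from the textbook description of normal representations of a von Neumann algebra (cf.\ \cite[Theorem IV.5.5]{T}), and $T\mapsto\sum_iv_i^*Tv_i$ extends $\gamma$ to $\BH$. The idea of extending $\gamma$ equivariantly is already present in \cite{C2}. There the extension is required to be a module map with values in $\LIGd$, which is what calls for 1-injectivity. Allowing values in $\BG$ makes the extension normal and explicit, and the mean is then needed only in the last line.
\end{remark}

\begin{remark}
Suppose that $\G$ and $\Hb$ are locally compact groups $G$ and $H$, and let $\omega$ be the state of a unit vector $\xi\in L^2(G)$. Writing $\lambda_G$ for the left regular representation, we find
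\[
\Psi(y)(s)=\int_Hy(h)k_s(h)\,dh,\qquad k_s=\sum_i|v_i\lambda_G(s)\xi|^2.
\]
Each $k_s$ is a probability density on $H$, and $k_{ts}(h)=k_s(t^{-1}h)$ for $t\in H$. These are the properties of the kernel $\beta(s^{-1}h)$ of a Bruhat function $\beta$ on which the classical proof depends.
\end{remark}

Because $\Psi$ exists for every closed quantum subgroup, it also detects the amenability of $\Hb$ when $\G$ is not amenable. For discrete quantum groups, compare \cite[\S4.5]{A}.

\begin{cor}
A closed quantum subgroup $\Hb$ of $\G$ is amenable if and only if there is a state $m$ on $\LIG$ with $\la m,x\star_{\Hb}g\ra=\la g,1\ra\la m,x\ra$ for all $x\in\LIG$ and $g\in\LOH$.
\end{cor}

\begin{proof}
Given such a state, $m\circ\Psi$ is a left invariant mean on $\LIH$ by \eqref{e:module}. Conversely, let $n$ be a left invariant mean on $\LIH$ and let $f\in\LOG$ be a state. By Lemma \ref{l:action}(ii), $(\id\ten f)\alpha(x\star_{\Hb}g)=\big((\id\ten f)\alpha(x)\big)\star g$, so we may take $m=n\circ(\id\ten f)\circ\alpha$.
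\end{proof}

\begin{remark}
Injectivity of $\gamma$ was never used. The lemma, proposition, theorem and corollary above hold for any normal unital $*$-homomorphism $\gamma:\LIHd\rightarrow\LIGd$ satisfying \eqref{e:sub}.
\end{remark}

\end{document}
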